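\documentclass{amsart}
\usepackage{amssymb,mathtools,bm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\nl}{\nabla_{\!\Lambda}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\ECM}{\mathit{ECM}}
\newcommand{\MDE}{\mathit{MDE}}
\newcommand{\TAF}{\mathit{TAF}}
\newcommand{\phib}{\bm{\phi}}
\newcommand{\wK}{\widetilde K_v}
\newcommand{\wR}{\widetilde R}
\newcommand{\one}{\mathbf{1}}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
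\newtheorem{definition}{Definition}

\title[A 3D-1D tumor growth model with degenerate mobilities]{Global weak solutions of a 3D-1D tumor growth model\\ with degenerate mobilities and arbitrary wall permeabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K35, 35K65, 35A01, 35D30, 35Q92}
\keywords{tumor growth, 3D-1D coupling, Cahn--Hilliard--Darcy system, degenerate mobility, existence of weak solutions}

\begin{document}

\begin{abstract}
We study the multispecies phase-field model of Fritz, Jha, K\"oppl, Oden and Wohlmuth, in which a tumor in a three-dimensional tissue is supplied by a one-dimensional vessel network. Weak solutions were known for small permeabilities, uniformly positive cell mobilities and potentials of quadratic growth. We remove the smallness of the wall permeabilities. We also remove that of the tissue permeability if the tissue is sealed or if the truncation of the nutrient convection vanishes at infinity, and we weaken it otherwise. We then prove global existence for the degenerate mobilities $M\phi^2(1-\phi)^2$ of the model, with any $C^2$ potential and with initial data that may contain pure phases. The mobile cell fractions stay in $[0,1]$, so their convection and the Korteweg force need no cut-off.
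\end{abstract}

\maketitle

\section{Introduction}

We prove the existence of global weak solutions for the model of vascular tumor growth introduced by Fritz, Jha, K\"oppl, Oden and Wohlmuth \cite{FJKOW}. In this model, proliferative and hypoxic cells obey Cahn--Hilliard equations and are carried by a Darcy flow. Fluid and nutrient enter the tissue through the walls of a vessel network, on which one-dimensional equations are posed. Theorem~1 of \cite{FJKOW} provides a weak solution if the wall permeabilities $L_p,L_\sigma$ and the tissue permeability $K$ are small, the potential grows quadratically, and the cell mobilities are bounded from below. The convective terms are truncated there. The model itself, however, has quartic potentials and the mobilities $M_\alpha\phi_\alpha^2(1-\phi_\alpha)^2$, and its simulations start from a compactly supported tumor.

Our Theorem~\ref{thm:1} keeps the solution concept of \cite{FJKOW}. It allows all $L_p>0$ and $L_\sigma\ge0$, and it includes the quartic potentials. It allows all $K>0$ if no fluid crosses the outer boundary, or if the truncation of the nutrient convection vanishes at infinity. In the remaining case it needs one explicit inequality, which is weaker than the corresponding one in \cite{FJKOW}. Our Theorem~\ref{thm:2} treats the degenerate mobilities for the same range of parameters. Its solutions satisfy Starling's law on the part of the vessel wall that is not saturated by one cell species, and no fluid crosses the saturated part.

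The 3D-1D model has been extended to growing networks in \cite{FJKOWW} and is surveyed in \cite{Fritz}. We know of no existence theorem for it beyond \cite{FJKOW}. Cahn--Hilliard--Darcy tumor models without vessels and with nondegenerate mobilities are analyzed in \cite{GL,FLRS,KS}. For degenerate mobilities, the standard method is the entropy estimate of Elliott and Garcke \cite{EG}. It is applied to a Brinkman tumor model in \cite{EGN}, to a tumor model without flow in \cite{CFGP}, and to a Cahn--Hilliard equation with reactions in \cite{GLNS}; see \cite{DD} for another approach to the uncoupled equation. The entropy method is not available here for two reasons. The entropy of the mobility $\phi^2(1-\phi)^2$ is infinite as soon as a pure phase occupies positive volume. Moreover, $\div v$ is a measure on the vessel wall, and it adds a singular term without a sign to the entropy balance.

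Three observations drive the proofs. First, the flux through the wall is dissipative if it is tested together with both velocities. This symmetry is familiar from linear mixed-dimensional problems \cite{KVWZ,LZ}. Second, the feedback from chemotaxis to flow to nutrient convection can be cancelled by test functions that depend on both the nutrient and the cells. The resulting time derivatives are of lower order, as we show with the classical device of half-order derivatives \cite{Kaplan}. Third, the energy dissipation alone controls weighted second derivatives of the cell fractions. Here we adapt an integration by parts of Dal Passo, Garcke and Gr\"un \cite{DGG} for the thin-film equation. Related inequalities are those of Bernis type \cite{Gruen}, and an elliptic argument in the same spirit is used in \cite{CGR} for the mobility $1-u^2$.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:prelim} contains three lemmas that correspond to these observations. The assumptions, the solution concepts and the theorems are stated in Section~\ref{sec:exist}. The proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:summary} lists what remains open.

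\section{Description of the model}\label{sec:model}

\subsection{Setup and notation}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T>0$ and $Q=(0,T)\times\Omega$. The network $\Lambda$ is a finite graph with straight edges $\Lambda_i$, and $\nl$ is the derivative with respect to arc length. The wall $\Gamma_i\subset\Omega$ is the lateral surface of the cylinder of radius $R_i$ around $\Lambda_i$. Distinct walls meet in sets of zero area, and $\Gamma=\bigcup_i\Gamma_i$.

The operator $\Pi$ extends a function on $\Lambda$ to $\Gamma$, constantly on each cross-sectional circle. The average of a function $u$ over these circles is $\overline u$. With $\wR=2\pi R_i$ on $\Lambda_i$, we have $\int_\Gamma u\,\Pi\psi=\int_\Lambda\wR\,\overline u\,\psi$.

Dirichlet data are given on a set $\p\Lambda_D$ of end points that meets every component of $\Lambda$. The tissue pressure is given on $\p\Omega_D\subset\p\Omega$, which is empty or has positive area. If $\p\Omega_D=\emptyset$, we call the tissue \emph{sealed}.

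\subsection{Constituents}
The vector $\phib\in\R^7$ consists of the proliferative, hypoxic and necrotic cells $\phi_P,\phi_H,\phi_N$, the nutrient $\phi_\sigma$, the matrix-degrading enzymes $\phi_\MDE$, the angiogenesis factor $\phi_\TAF$ and the extracellular matrix $\phi_\ECM$. We put $\RD=\{\sigma,\MDE,\TAF\}$ and often write $\sigma$ for $\phi_\sigma$. \emph{The index $\alpha$ always ranges over $\{P,H\}$.} The velocity and the pressure are $v,p$ in the tissue and $v_v,p_v$ in the network. The nutrient in the network is $\phi_v$, and $J$ is the fluid flux through $\Gamma$. We set
\[
\C(r)=\max\{0,\min\{1,r\}\},\qquad \omega(r)=\C(r)(1-\C(r)).
\]

\subsection{Three-dimensional model}
Let $\Psi=\Psi(\phi_P,\phi_H,\phi_N)$ be the potential. The equations in $Q$ are
\begin{equation}\label{eq:3D}
\begin{aligned}
\pt\phi_\alpha+\div(\phi_\alpha v)&=\div(b_\alpha\nabla\mu_\alpha)+S_\alpha,\\
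\mu_\alpha=w_\alpha-\chi_c\sigma-\chi_h\phi_\ECM,\qquad w_\alpha&=\p_\alpha\Psi-\eps_\alpha^2\Delta\phi_\alpha,\\
\pt\sigma+\div(\C_\sigma(\sigma)v)&=\div\big(m_\sigma\nabla(D_\sigma\sigma-\chi_c(\phi_P+\phi_H))\big)+S_\sigma+J_{\sigma,\Gamma}\,\delta_\Gamma,\\
\pt\phi_\gamma&=\div(D_\gamma m_\gamma\nabla\phi_\gamma)+S_\gamma,\qquad\gamma\in\{\MDE,\TAF\},\\
\pt\phi_\beta&=S_\beta,\qquad\beta\in\{N,\ECM\},\\
v=-K\Big(\nabla p+\sum_\alpha\phi_\alpha\nabla w_\alpha\Big),\qquad\div v&=J\delta_\Gamma,\qquad J=L_p(\Pi p_v-p)\ \text{ on }\Gamma.
\end{aligned}
\end{equation}
The coefficients $m_\gamma$ and the sources $S_\gamma$ are functions of $\phib$, and $\delta_\Gamma$ is the surface measure of $\Gamma$. The last equation is Starling's law. The cell mobilities of the model are
\begin{equation}\label{eq:mob}
b_\alpha=m_\alpha(\phib)\,\omega(\phi_\alpha)^2 .
\end{equation}
The \emph{nondegenerate system} analyzed in \cite{FJKOW} has $b_\alpha=m_\alpha(\phib)$ instead, and $\C(\phi_\alpha)$ replaces $\phi_\alpha$ in the convective term and in Darcy's law. The function $\C_\sigma$ truncates the nutrient convection; the choice in \cite{FJKOW} is $\C_\sigma=\C$.

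We use the boundary conditions encoded in the weak formulation of \cite{FJKOW}. The total flux of each species has no normal component on $\p\Omega$, and $\p_n\phi_\alpha=0$. Further, $p=p_\infty$ on $\p\Omega_D$, and $v\cdot n=0$ on the rest of $\p\Omega$.

\subsection{One-dimensional model}
Let $\wK$ be positive and constant on each edge. On $(0,T)\times\Lambda$ we require
\begin{equation}\label{eq:1D}
\pt\phi_v+\nl(\C_\sigma(\phi_v)v_v)=\nl(D_vm_v(\phi_v)\nl\phi_v)-\wR J_{\sigma,\Lambda},\qquad
v_v=-\wK\nl p_v,\qquad \nl v_v=-\wR\,\overline J .
\end{equation}
On $\p\Lambda_D$ we prescribe $\phi_v=\phi_{v,\infty}$ and $p_v=p_{v,\infty}$. At all other nodes, $\phi_v$ and $p_v$ are continuous and the fluxes sum to zero. As in \cite[(A5)]{FJKOW}, the nutrient exchange is
\[
J_{\sigma,\Gamma}=f_{\sigma,v}(\sigma,\Pi\phi_v)J+L_\sigma(\Pi\phi_v-\sigma),\qquad
J_{\sigma,\Lambda}=f_{\sigma,v}(\overline\sigma,\phi_v)\overline J+L_\sigma(\phi_v-\overline\sigma).
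\]

\section{Analytical Preliminaries}\label{sec:prelim}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$, $Y=L^2(\Lambda)$ and $X=H^1(\Lambda)$, where functions in $X$ are continuous at the nodes. The subspaces $V_0\subset V$ and $X_0\subset X$ consist of the functions that vanish on $\p\Omega_D$ and $\p\Lambda_D$, respectively. The scalar products of $H$ and $L^2(\Gamma)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$, and $\langle\cdot,\cdot\rangle$ is a duality pairing. In norms we abbreviate $L^q(0,T;Z)$ by $L^qZ$. The symbol $\Delta$ denotes the weak Neumann Laplacian.

Since the traces are compact, for every $\eta>0$ we have
\begin{equation}\label{eq:trace}
|u|_{L^2(\Gamma)}^2+|u|_{L^2(\p\Omega)}^2\le\eta|\nabla u|_H^2+C_\eta|u|_H^2,\qquad u\in V.
\end{equation}
We use the Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon} and two standard chain rules. Let the components of $u$ lie in $L^2(0,T;V)\cap H^1(0,T;V')$. If $F$ has a Lipschitz gradient, then $\int_\Omega F(u)$ is absolutely continuous with derivative $\sum_i\langle\pt u_i,\p_iF(u)\rangle$. If $\Delta u_i\in L^2(0,T;V)$, then $\frac12|\nabla u_i|_H^2$ is absolutely continuous with derivative $\langle\pt u_i,-\Delta u_i\rangle$. The first rule follows by mollification in time, the second by expansion in eigenfunctions.

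We collect the flow variables in $U=(v,J,v_v)\in H^3\times L^2(\Gamma)\times Y$. This space carries the scalar product $(\!(\cdot,\cdot)\!)$ with norm
\[
\|U\|^2=K^{-1}|v|_H^2+L_p^{-1}|J|_{L^2(\Gamma)}^2+|\wK^{-1/2}v_v|_Y^2 .
\]
Let $\U$ be the closed subspace of mass-conserving flows, defined by
\begin{equation}\label{eq:U}
(v,\nabla\varphi)=-(J,\varphi)_\Gamma\quad\text{for all }\varphi\in V_0,\qquad
(v_v,\nl\psi)_Y=(J,\Pi\psi)_\Gamma\quad\text{for all }\psi\in X_0.
\end{equation}

\begin{lemma}\label{lem:flow}
Let $S_p\in H^3$, $p_\infty\in V$, $p_{v,\infty}\in X$, and put
\[
\mathbf F(S_p)=\big(K(S_p-\nabla p_\infty),\ L_p(\Pi p_{v,\infty}-p_\infty),\ -\wK\nl p_{v,\infty}\big).
\]
If $U-\mathbf F(S_p)$ is orthogonal to $\U$, then there are unique $p\in p_\infty+V_0$ and $p_v\in p_{v,\infty}+X_0$ with
\[
v=-K(\nabla p-S_p),\qquad J=L_p(\Pi p_v-p),\qquad v_v=-\wK\nl p_v .
\]
Moreover, $(p-p_\infty,p_v-p_{v,\infty})$ is a bounded linear function of $U-\mathbf F(S_p)$.
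\end{lemma}

\begin{proof}
Let $\mathcal G(\varphi,\psi)=(K\nabla\varphi,L_p(\varphi-\Pi\psi),\wK\nl\psi)$ on $V_0\times X_0$. By \eqref{eq:U}, $\U$ is the orthogonal complement of the range of $\mathcal G$. The Poincar\'e inequalities $|\psi|_X\le C|\nl\psi|_Y$ and $|\varphi|_V\le C(|\nabla\varphi|_H+|\varphi|_{L^2(\Gamma)})$ show that $\mathcal G$ is bounded from below. Hence its range is closed, and $\mathbf F(S_p)-U=\mathcal G(\varphi,\psi)$ for a unique pair. Take $p=p_\infty+\varphi$ and $p_v=p_{v,\infty}+\psi$.
\end{proof}

The next lemma shows that certain mixed time derivatives are small on short intervals.

\begin{lemma}\label{lem:time}
Let $0<\tau\le1$, let $\theta:\R\to\R$ be bounded and Lipschitz, and assume that
\[
\Xi=\|u\|_{L^\infty(0,\tau;V)}^2+\|\pt u\|_{L^2(0,\tau;V')}^2+\|z\|_{L^\infty(0,\tau;H)}^2+\|z\|_{L^2(0,\tau;V)}^2+\|\pt z\|_{L^2(0,\tau;V')}^2<\infty .
\]
Then, with $C$ depending only on $\theta$ and $\Omega$,
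\[
\Big|\int_0^\tau\langle\pt u,\theta(z)\rangle\Big|+\Big|\int_0^\tau\langle\pt z,\C(u)\theta(z)\rangle\Big|\le C\big(\tau^{1/4}\Xi+\Xi^{1/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $u,z\in C^1([0,\tau];V)$. Indeed, after reflection and mollification in time, $\Xi$ does not increase in the limit. The time derivatives converge strongly in $L^2V'$, while $\theta(z)$ and $\C(u)\theta(z)$ converge weakly in $L^2V$.

For a $2\tau$-periodic function $y=\sum_j\hat y_je^{i\nu_jt}$ with values in $H$, where $\nu_j=\pi j/\tau$, put
\[
[y]^2=\int_0^{2\tau}\!\!\int_\R\frac{|y(t+s)-y(t)|_H^2}{s^2}\,ds\,dt=4\pi\tau\sum_j|\nu_j|\,|\hat y_j|_H^2 .
\]
The first expression gives $[F(y)]\le\operatorname{Lip}(F)[y]$. The second gives, with norms taken over one period,
\[
\Big|\int_0^{2\tau}(y_1,\pt y_2)\Big|\le C[y_1][y_2],\qquad [y]^2\le C\|y\|_{L^2V}\|\pt y\|_{L^2V'} .
\]
Extend $z$ evenly and periodically. Extend $u$ to $[\tau,2\tau]$ by the affine path from $u(\tau)$ to $u(0)$, and then periodically. We have $|u(\tau)-u(0)|_{V'}\le\tau^{1/2}\|\pt u\|_{L^2(0,\tau;V')}$, and therefore
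\[
[z]^2\le C\Xi,\qquad [u]^2\le C\tau^{1/2}\Xi,\qquad |u(\tau)-u(0)|_H^2\le\tau^{1/2}\Xi .
\]
For Lipschitz functions $F$ and $G$ we write $\int_0^\tau=\int_0^{2\tau}-\int_\tau^{2\tau}$ and obtain
\[
\Big|\int_0^\tau(F(z),\pt G(u))\Big|\le C[z][u]+C\sup_t|F(z)|_H\,|u(\tau)-u(0)|_H\le C\big(\tau^{1/4}\Xi+\Xi^{1/2}\big).
\]
The choice $F=\theta$, $G=\mathrm{id}$ bounds the first integral. With $\Theta(r)=\int_0^r\theta$, the second integral equals
\[
(\C(u),\Theta(z))\big|_0^\tau-\int_0^\tau(\Theta(z),\pt\C(u)).
\]
Here the boundary term is at most $C\Xi^{1/2}$, and we take $F=\Theta$, $G=\C$ in the other term.
\end{proof}

Suppose now that $\p\Omega$ is of class $C^2$ or that $\Omega$ is a rectangular box. Then every $u\in V$ with $\Delta u\in H$ lies in $H^2(\Omega)$, has $\p_nu=0$, and satisfies
\begin{equation}\label{eq:H2}
|D^2u|_H^2\le\tfrac54|\Delta u|_H^2+C|\nabla u|_H^2 .
\end{equation}
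For a box this follows from the cosine expansion. For a $C^2$ domain it follows from elliptic regularity, the inequality $|D^2u|_H^2\le|\Delta u|_H^2+C|\nabla u|_{L^2(\p\Omega)}^2$ of \cite[Theorem 3.1.1.1]{Grisvard}, and \eqref{eq:trace}. The following lemma is a two-sided variant of the computation in \cite{DGG}.

\begin{lemma}\label{lem:weight}
Let $\Omega$ be as above and $0<\delta\le1$. Let $u\in V$ satisfy $\Delta u\in V$ and $-\delta/2\le u\le1+\delta/2$, and put $\varrho=(u+\delta)(1+\delta-u)$. Then, with $C=C(\Omega)$,
\[
\int_\Omega\varrho^{2/3}|D^2u|^2+\frac1{18}\int_\Omega\varrho^{-4/3}|\nabla u|^4\le-\frac32\int_\Omega\varrho^{2/3}\,\nabla u\cdot\nabla\Delta u+C|\nabla u|_H^2 .
\]
\end{lemma}

\begin{proof}
Regard $a=\varrho^{2/3}$ as a function of $u$. Since $(\varrho')^2+4\varrho=(1+2\delta)^2$ and $\varrho''=-2$, we have
\[
-a''=\tfrac29\varrho^{-4/3}\big((\varrho')^2+6\varrho\big)\ge\max\Big\{\tfrac29\varrho^{-4/3},\ \frac{(a')^2}{2a}\Big\}.
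\]
As $\nabla u\in L^6(\Omega)$, the following integrals over $\Omega$ are finite:
\begin{gather*}
L=\int a|\Delta u|^2,\qquad M=\int a|D^2u|^2,\qquad Z=-\int a''|\nabla u|^4,\\
I_1=\int a'|\nabla u|^2\Delta u,\qquad I_2=\int a'\,D^2u\nabla u\cdot\nabla u .
\end{gather*}
Using $\p_nu=0$, we find $-\int a\nabla u\cdot\nabla\Delta u=L+I_1$. The identity $\int\div(a'|\nabla u|^2\nabla u)=0$ gives $Z=I_1+2I_2$.

Let $\Theta'=\sqrt a$. Then $\Theta(u)\in H^2(\Omega)$ has vanishing normal derivative, and $D^2\Theta(u)=\sqrt a\,D^2u+\frac{a'}{2\sqrt a}\nabla u\otimes\nabla u$. Consequently,
\[
I_3:=|D^2\Theta(u)|_H^2-|\Delta\Theta(u)|_H^2=M-L+I_2-I_1,\qquad |\Delta\Theta(u)|_H^2\le2L+Z .
\]
By \eqref{eq:H2}, $I_3\le\frac12L+\frac14Z+C|\nabla u|_H^2$. Eliminating $I_2$, we conclude that
\[
L+I_1=\tfrac13L+\tfrac23M+\tfrac13Z-\tfrac23I_3\ge\tfrac23M+\tfrac16Z-C|\nabla u|_H^2 .
\]
The lower bound for $-a''$ finishes the proof.
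\end{proof}

\section{Existence of Solutions}\label{sec:exist}

The first assumption is used in both theorems.

\begin{assumption}\label{ass:1}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item The initial data satisfy $\phi_{\gamma,0}\in V$ for $\gamma\notin\RD$, $\phi_{\gamma,0}\in H$ for $\gamma\in\RD$, and $\phi_{v,0}\in Y$. The boundary data satisfy $p_\infty\in L^2(0,T;V)$, $p_{v,\infty}\in L^2(0,T;X)$ and $\phi_{v,\infty}\in L^2(0,T;X)\cap H^1(0,T;Y)$.
\item The constants $K,L_p,\eps_\alpha,D_v$ and $D_\gamma$, $\gamma\in\RD$, are positive, and $L_\sigma,\chi_c,\chi_h\ge0$.
\item All sources are continuous with $|S_\gamma(x)|\le C(1+|x|)$. The sources $S_N,S_\ECM$ are Lipschitz, and $S_N$ is bounded.
\item The functions $f_{\sigma,v}$ and $\C_\sigma\ge0$ are continuous and bounded.
\item All coefficients $m_\alpha,m_\gamma,m_v$ are continuous and at most $m_\infty$. Moreover, $\inf m_\alpha>0$, and $m_v,m_\gamma\ge m_0>0$ for $\gamma\in\RD$.
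\item Let $\ell=0$ if the tissue is sealed, and $\ell=\limsup_{|r|\to\infty}\C_\sigma(r)$ otherwise. Then
\[
\ell^2K\chi_c^2\,m_\infty<2D_\sigma^2m_0^2 .
\]
\end{enumerate}
\end{assumption}

\begin{assumption}[Nondegenerate system]\label{ass:2}
The potential $\Psi\in C^1(\R^3)$ is non-negative, and for some $\vartheta\in[0,1]$,
\[
|S_\alpha(x)|\le C(1+|x|)^\vartheta,\qquad |\nabla\Psi(y)|\le C\big(1+\Psi(y)+|y|^2\big)^{1-\vartheta/2},\qquad|\nabla\Psi(y)|\le C(1+|y|^5).
\]
\end{assumption}

\begin{assumption}[Degenerate system]\label{ass:3}
The domain is of class $C^2$ or a rectangular box, $\Psi\in C^2(\R^3)$, $0\le\phi_{\alpha,0}\le1$ and $\phi_{N,0}\in L^\infty(\Omega)$. On $\{x\in\R^7:x_P,x_H\in[0,1]\}$, each $S_\alpha$ is Lipschitz, with $S_\alpha\ge0$ where $x_\alpha=0$ and $S_\alpha\le0$ where $x_\alpha=1$.
\end{assumption}

\noindent Remarks on the assumptions:
\begin{itemize}
\item Condition (A6) does not involve $L_p$ or $L_\sigma$, and it is void if $\ell=0$ or $\chi_c=0$. We have $\ell=0$ for every boundary if, for instance, $\C_\sigma(r)=\max\{0,\min\{r,2M-r\}\}$. This truncation leaves the convection unchanged on $[0,M]$, and $M$ is arbitrary.
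\item For $\C_\sigma=\C$ and $\p\Omega_D\ne\emptyset$ we have $\ell=1$. In this case \cite{FJKOW} needs $16K\chi_c^2m_\infty^2<D_\sigma^2m_0^3$, in addition to small $L_p$ and $L_\sigma$. That inequality implies (A6).
\item The case $\vartheta=1$ contains the potentials and sources of \cite[Assumption 1]{FJKOW}. The case $\vartheta=0$ contains all quartic potentials listed in \cite{FJKOW}, such as $\phi_T^2(1-\phi_T)^2$ with $\phi_T=\phi_P+\phi_H+\phi_N$, combined with bounded cell sources.
\item As in \cite{FJKOW}, the Heaviside functions in the sources of the model are to be smoothed, and the arguments are to be truncated by $\C$. To obtain the sign condition of Assumption~\ref{ass:3}, replace the factor $\phi_H$ in the hypoxic-to-proliferative transition by $\min\{\phi_H,1-\phi_P\}$, and do the same for the reverse transition. This changes nothing where $\phi_P+\phi_H\le1$. A sign condition of this type is also used in \cite{GLNS}.
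\end{itemize}

Both solution concepts involve functions of the regularity
\begin{equation}\label{eq:reg}
\begin{gathered}
\phi_\alpha\in L^\infty(0,T;V)\cap H^1(0,T;V'),\qquad \phi_N,\phi_\ECM\in H^1(0,T;V),\\
\phi_\gamma\in L^2(0,T;V)\cap H^1(0,T;V')\ \ (\gamma\in\RD),\qquad U=(v,J,v_v)\in L^2(0,T;\U),\\
\widetilde\phi_v:=\phi_v-\phi_{v,\infty}\in L^2(0,T;X_0)\cap H^1(0,T;X_0'),
\end{gathered}
\end{equation}
which attain the initial data. With fluxes $q_\alpha\in L^2(Q)^3$ to be specified, they satisfy
\begin{equation}\label{eq:bal}
\begin{aligned}
\langle\pt\phi_\alpha,\varphi\rangle&=(\C(\phi_\alpha)v-q_\alpha,\nabla\varphi)+(S_\alpha,\varphi),\\
\langle\pt\sigma,\varphi\rangle&=\big(\C_\sigma(\sigma)v-m_\sigma\nabla(D_\sigma\sigma-\chi_c(\phi_P+\phi_H)),\nabla\varphi\big)+(S_\sigma,\varphi)+(J_{\sigma,\Gamma},\varphi)_\Gamma,\\
\langle\pt\phi_\gamma,\varphi\rangle&=-D_\gamma(m_\gamma\nabla\phi_\gamma,\nabla\varphi)+(S_\gamma,\varphi),\qquad\gamma\in\{\MDE,\TAF\},\\
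(\pt\phi_\beta,\varphi)&=(S_\beta,\varphi),\qquad\beta\in\{N,\ECM\},\\
\langle\pt\widetilde\phi_v,\psi\rangle&=(\C_\sigma(\phi_v)v_v-D_vm_v\nl\phi_v,\nl\psi)_Y-(\wR J_{\sigma,\Lambda}+\pt\phi_{v,\infty},\psi)_Y
\end{aligned}
\end{equation}
for all $\varphi\in V$, $\psi\in X_0$ and almost all $t$. The sign of the cross-diffusion term in the second line plays no role in the proofs.

\begin{definition}[Weak solution, nondegenerate system]\label{def:1}
A weak solution consists of functions with \eqref{eq:reg} and \eqref{eq:bal}, together with $w_\alpha\in L^2(0,T;V)$, $p\in p_\infty+L^2(0,T;V_0)$ and $p_v\in p_{v,\infty}+L^2(0,T;X_0)$, such that
\begin{gather}
q_\alpha=m_\alpha\nabla(w_\alpha-\chi_c\sigma-\chi_h\phi_\ECM),\qquad
(w_\alpha,\varphi)=\int_\Omega\p_\alpha\Psi\,\varphi+\eps_\alpha^2(\nabla\phi_\alpha,\nabla\varphi)\quad\text{for all }\varphi\in V,\label{eq:w}\\
v=-K\Big(\nabla p+\sum_\alpha\C(\phi_\alpha)\nabla w_\alpha\Big),\qquad J=L_p(\Pi p_v-p)\ \text{ on }\Gamma,\qquad v_v=-\wK\nl p_v .\label{eq:darcy}
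\end{gather}
\end{definition}

For $\C_\sigma=\C$ this is the concept of \cite[Definition 1]{FJKOW}, whose pressure equations follow from \eqref{eq:U} and \eqref{eq:darcy}. We introduce
\begin{align*}
\E&=1+\int_\Omega\Psi+\sum_{\gamma\notin\RD}|\phi_\gamma|_V^2+\sum_{\gamma\in\RD}|\phi_\gamma|_H^2+|\widetilde\phi_v|_Y^2,\\
\D&=\sum_\alpha|\sqrt{m_\alpha}\nabla w_\alpha|_H^2+\sum_{\gamma\in\RD}|\nabla\phi_\gamma|_H^2+|\nl\phi_v|_Y^2+\|U\|^2,\\
h&=|p_\infty|_V^2+|p_{v,\infty}|_X^2+|\phi_{v,\infty}|_X^2+|\pt\phi_{v,\infty}|_Y^2 .
\end{align*}

\begin{theorem}[Global existence, nondegenerate system]\label{thm:1}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold. Then there is a weak solution in the sense of Definition~\ref{def:1}. With $C$ independent of the initial and boundary data, it satisfies
\begin{equation}\label{eq:energy}
\operatorname*{ess\,sup}_{(0,T)}\E+\int_0^T\D\le C\Big(\E(0)+\int_0^Th\Big).
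\end{equation}
\end{theorem}

For $\vartheta=1$, the squared norms of $\mu_\alpha,p$ in $L^2V$ and of $p_v$ in $L^2X$ obey the same bound, by \eqref{eq:w} and Lemma~\ref{lem:flow}. So \eqref{eq:energy} contains the energy inequality of \cite{FJKOW}.

For the mobilities \eqref{eq:mob}, the chemical potential is controlled only where $0<\phi_\alpha<1$. We therefore work with $z_\alpha=\omega(\phi_\alpha)w_\alpha$ and with the total pressure $\pi=p+\sum_\alpha\phi_\alpha w_\alpha$.

\begin{definition}[Weak solution, degenerate system]\label{def:2}
A weak solution consists of functions with \eqref{eq:reg} and \eqref{eq:bal}, measurable functions $w_\alpha,\pi$ on $Q$, and $p_v\in p_{v,\infty}+L^2(0,T;X_0)$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $0\le\phi_\alpha\le1$ and $\phi_\alpha\in L^4(0,T;W^{1,4}(\Omega))$. The function $z_\alpha=\omega(\phi_\alpha)w_\alpha$ lies in $L^2(Q)\cap L^{4/3}(0,T;W^{1,4/3}(\Omega))$, and for all $\varphi\in V$,
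\[
(z_\alpha,\varphi)=(\omega(\phi_\alpha)\p_\alpha\Psi,\varphi)+\eps_\alpha^2\big(\nabla\phi_\alpha,\nabla(\omega(\phi_\alpha)\varphi)\big).
\]
\item We have $w_\alpha\nabla\phi_\alpha\in L^{4/3}(Q)^3$ and $g_\alpha:=\nabla z_\alpha-(1-2\phi_\alpha)w_\alpha\nabla\phi_\alpha\in L^2(Q)^3$, and
\[
q_\alpha=m_\alpha\,\omega(\phi_\alpha)\big(g_\alpha-\omega(\phi_\alpha)\nabla(\chi_c\sigma+\chi_h\phi_\ECM)\big).
\]
\item For almost all $t$ we have $\pi(t)\in W^{1,4/3}(\Omega)$, and
\[
v=-K\Big(\nabla\pi-\sum_\alpha w_\alpha\nabla\phi_\alpha\Big),\qquad v_v=-\wK\nl p_v .
\]
\item On the unsaturated set $\{\phi_P<1,\ \phi_H<1\}$ let $p=\pi-\sum_\alpha z_\alpha/(1-\phi_\alpha)$. In the sense of traces, $J=L_p(\Pi p_v-p)$ almost everywhere on the unsaturated part of $(0,T)\times\Gamma$, and $p=p_\infty$ almost everywhere on the unsaturated part of $(0,T)\times\p\Omega_D$.
\item We have $J=0$ almost everywhere on the remaining part of $(0,T)\times\Gamma$.
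\end{enumerate}
\end{definition}

By (a), $\C(\phi_\alpha)=\phi_\alpha$, and $\phi_\alpha(t)$ is continuous on $\overline\Omega$ for almost all $t$. On the open set $\{0<\phi_\alpha(t)<1\}$ we have $g_\alpha=\omega(\phi_\alpha)\nabla w_\alpha$, so that $q_\alpha=b_\alpha\nabla\mu_\alpha$ there. On the unsaturated set, (c) is Darcy's law from \eqref{eq:3D}. Property (e) is not a modeling choice: we shall derive it from \eqref{eq:bal} and (b).

\begin{theorem}[Global existence, degenerate system]\label{thm:2}
Let Assumptions~\ref{ass:1} and~\ref{ass:3} hold. Then \eqref{eq:3D}--\eqref{eq:1D} with the mobilities \eqref{eq:mob} has a weak solution in the sense of Definition~\ref{def:2}. It satisfies \eqref{eq:energy} with $g_\alpha$ in place of $\nabla w_\alpha$ and without the term $\int_\Omega\Psi$. The constant may now depend on $|\phi_{N,0}|_{L^\infty(\Omega)}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

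The decisive estimate uses nonlinear test functions, which are not admissible in a Galerkin scheme. We therefore give the flow a small inertia $\kappa\in(0,1]$. The Galerkin method solves this regularized problem, and the estimate is then proved for its solutions, uniformly in $\kappa$.

\subsection{Regularization and Faedo--Galerkin discretization}\label{sec:galerkin}
If $\nabla\Psi$ is Lipschitz, put $\Psi_\kappa=\Psi$. Otherwise choose a concave nondecreasing $\tau_\kappa\in C^1([0,\infty))$ that is the identity on $[0,1/\kappa]$ and constant on $[2/\kappa,\infty)$. The function $\tau_\kappa(\Psi(y)+|y|^2)-\tau_\kappa(|y|^2)$ is non-negative and has compact support. Let $\Psi_\kappa$ be a mollification of it at $C^1$-distance at most $\kappa$.

Then $\nabla\Psi_\kappa$ is Lipschitz, $0\le\Psi_\kappa\le\Psi+1$, and $\Psi_\kappa\to\Psi$ in $C^1_{\mathrm{loc}}$. By concavity, $\tau_\kappa'(r)(1+r)^a\le(1+\tau_\kappa(r))^a$ for $a\in[0,1]$. Hence $\Psi_\kappa$ satisfies Assumption~\ref{ass:2} with constants independent of $\kappa$.

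Problem $(P_\kappa)$ asks for functions with \eqref{eq:reg}, $w_\alpha\in L^2(0,T;V)$ and $U\in H^1(0,T;\U)$. They are to satisfy the initial conditions, \eqref{eq:bal}, \eqref{eq:w} with $\Psi_\kappa$, and
\begin{equation}\label{eq:inertia}
(\!(\kappa\,\pt U+U-\mathbf F(S_p),U')\!)=0\quad\text{for all }U'\in\U,\qquad U(0)=0,\qquad S_p=-\sum_\alpha\C(\phi_\alpha)\nabla w_\alpha .
\end{equation}

Let $H_k$ and $Y_k$ be spanned by the first $k$ eigenfunctions of the Dirichlet forms on $V$ and $X_0$. Let $\U_k$ be spanned by the first $k$ elements of an orthonormal basis of $\U$. We seek $\phi_\gamma,w_\alpha\in H_k$, $\widetilde\phi_v\in Y_k$ and $U\in\U_k$ that solve $(P_\kappa)$ for test functions in these spaces, with projected initial data. Equation \eqref{eq:w} determines $w_\alpha$ from $\phib$. What remains is a system of ordinary differential equations of Carath\'eodory type, and it has a local solution.

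\subsection{Energy estimates}\label{sec:energy}
In this subsection $\E$ is formed with $\Psi_\kappa$, and $\E_\kappa=\E+\kappa\|U\|^2$. The letter $R$ stands for any \emph{remainder}, that is, a term with
\[
|R|\le\eta\D+C_\eta(\E+h)\qquad\text{for every }\eta>0 .
\]
Every term bounded by $C(\D+\E+h)^{1/2}(\E+h)^{1/2}$ is a remainder. By \eqref{eq:trace}, so is $|\sigma|_{L^2(\Gamma)}^2$. Since
\[
|J_{\sigma,\Gamma}|_{L^2(\Gamma)}+|J_{\sigma,\Lambda}|_Y\le C(\D+\E+h)^{1/2},
\]
it follows that
\begin{equation}\label{eq:wall}
(J,g)_\Gamma=R\quad\text{and}\quad(J_{\sigma,\Gamma},g)_\Gamma=R\qquad\text{whenever }|g|\le C(1+|\sigma|).
\end{equation}
This holds for every size of $L_p$ and $L_\sigma$.

\subsubsection*{Step 1 (Testing)}
This step applies both to Galerkin solutions and to solutions of $(P_\kappa)$. For the latter, the chain rules of Section~\ref{sec:prelim} are available because $\eps_\alpha^2\Delta\phi_\alpha=\p_\alpha\Psi_\kappa-w_\alpha\in L^2(0,T;V)$.

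We test the cell equations with $w_\alpha$ and \eqref{eq:inertia} with $U$. The convective terms cancel against $(S_p,v)$. The haptotactic terms and the terms with $p_\infty,p_{v,\infty}$ are remainders. This gives
\begin{equation}\label{eq:I}
\ddt\mathcal F_1+\|U\|^2+\sum_\alpha\big(m_\alpha(\nabla w_\alpha-\chi_c\nabla\sigma),\nabla w_\alpha\big)=\Sc+R,
\end{equation}
where
\[
\mathcal F_1=\int_\Omega\Psi_\kappa+\sum_\alpha\frac{\eps_\alpha^2}2|\nabla\phi_\alpha|_H^2+\frac\kappa2\|U\|^2,\qquad
\Sc=\sum_\alpha(S_\alpha,w_\alpha)+(\pt\phi_N,\p_N\Psi_\kappa).
\]

Next, we test the equations for $\phi_P,\phi_H,\phi_\MDE,\phi_\TAF$ with these functions. For $\beta\in\{N,\ECM\}$ we have $\frac12\ddt|\phi_\beta|_V^2=(S_\beta,\phi_\beta)_V$ and $|S_\beta|_V\le C(\D+\E)^{1/2}$. Put
\[
2\mathcal F_2=|\phi_P|_H^2+|\phi_H|_H^2+|\phi_\MDE|_H^2+|\phi_\TAF|_H^2+|\phi_N|_V^2+|\phi_\ECM|_V^2 .
\]
Then
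\begin{equation}\label{eq:II}
\ddt\mathcal F_2+m_0D_\MDE|\nabla\phi_\MDE|_H^2+m_0D_\TAF|\nabla\phi_\TAF|_H^2\le R .
\end{equation}
Testing the network equation with $\widetilde\phi_v$ and using Young's inequality, we get
\begin{equation}\label{eq:III}
\frac12\ddt|\widetilde\phi_v|_Y^2+\frac{D_vm_0}2|\nl\phi_v|_Y^2\le C_*\|U\|^2+R .
\end{equation}
Finally, \eqref{eq:bal} gives
\begin{equation}\label{eq:dt}
\sum_\gamma|\pt\phi_\gamma|_{V'}^2+|\pt\phi_N|_V^2+|\pt\phi_\ECM|_V^2+|\pt\widetilde\phi_v|_{X_0'}^2\le C(\D+\E+h).
\end{equation}
In the Galerkin case we use here that the projections onto $H_k$ and $Y_k$ are contractions on $V$ and $X_0$.

\subsubsection*{Step 2 (Source terms)}
We claim that
\begin{equation}\label{eq:S}
\Sc\le R .
\end{equation}
By \eqref{eq:w} with $\varphi=1$ and Jensen's inequality, the mean value of $w_\alpha$ is bounded by $C\E^{1-\vartheta/2}$. Moreover, $|S_\alpha|_{L^1(\Omega)}\le C\E^{\vartheta/2}$. The Poincar\'e--Wirtinger inequality yields
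\[
|(S_\alpha,w_\alpha)|\le C\E^{1/2}|\nabla w_\alpha|_H+C\E,
\]
which is a remainder since $\inf m_\alpha>0$.

For solutions of $(P_\kappa)$, the function $\pt\phi_N=S_N$ is bounded. So the last term of $\Sc$ is at most $C\E$, uniformly in $\kappa$. For Galerkin solutions it is at most $|S_N|_H|\p_N\Psi_\kappa|_H\le C_\kappa\E$.

\subsubsection*{Step 3 (Galerkin solutions)}
Fix $A_0$ with $A_0D_\sigma m_0>m_\infty\chi_c^2/2$. Test the nutrient equation with $A_0\sigma$, and add \eqref{eq:I}--\eqref{eq:III}. The resulting quadratic form in $\sqrt{m_\alpha}\nabla w_\alpha$ and $\nabla\sigma$ is positive definite. The convective term is at most $\eta|\nabla\sigma|_H^2+C_\eta\|U\|^2$, and the wall term is covered by \eqref{eq:wall}.

Since $\|U\|^2\le\E_\kappa/\kappa$, Gr\"onwall's lemma bounds $\sup\E_\kappa+\int\D$ independently of $k$. In particular, the Galerkin solutions exist on $[0,T]$.

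\subsubsection*{Step 4 (Cancelling the chemotactic feedback)}
From now on we consider a solution of $(P_\kappa)$, and no constant depends on $\kappa$.

Assume first that $\p\Omega_D\neq\emptyset$. Choose $\ell_1>\ell$ such that (A6) still holds with $\ell_1$. The set $I=\{r\in\R:\C_\sigma(r)>\ell_1\}$ is open and bounded. Put $A_0=2D_\sigma m_0/(K\ell_1^2)$, and choose $A_1>0$ small. Then
\begin{equation}\label{eq:A}
A_0D_\sigma m_0>\frac{m_\infty\chi_c^2}2+\frac{KA_0^2\ell_1^2}4,\qquad A_1K\sup\C_\sigma^2<4D_\sigma m_0 .
\end{equation}
Define $f,\theta,B$ by $f(0)=\theta(0)=B(0)=B'(0)=0$ and
\[
f'=1_I,\qquad \theta'=1_I/\C_\sigma,\qquad B''=A_11_I+A_0(1-1_I).
\]
The functions $f$ and $\theta$ are bounded and Lipschitz, and $B(r)$ is comparable to $r^2$. We write $c=\C(\phi_P)+\C(\phi_H)$ and $1_I=1_I(\sigma)$.

Testing the cell equations with $-\chi_cf(\sigma)$ and adding the result to \eqref{eq:I}, we obtain
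\begin{multline}\label{eq:IV}
\ddt\mathcal F_1-\chi_c\sum_\alpha\langle\pt\phi_\alpha,f(\sigma)\rangle+\|U\|^2+\chi_c(c\,v,1_I\nabla\sigma)\\
+\sum_\alpha\big(m_\alpha(\nabla w_\alpha-\chi_c\nabla\sigma),\nabla w_\alpha-\chi_c1_I\nabla\sigma\big)=\Sc+R .
\end{multline}
We test the nutrient equation with $B'(\sigma)+\chi_c\,c\,\theta(\sigma)$. The gradient of this function is $A\nabla\sigma+\chi_c\theta(\sigma)\nabla c$, where $A=B''(\sigma)+\chi_c\,c\,\theta'(\sigma)$ is bounded. All terms containing $\nabla c$ or $\nabla(\phi_P+\phi_H)$ are remainders. So are the source term and, by \eqref{eq:wall}, the wall term. Hence
\begin{equation}\label{eq:V}
\ddt\int_\Omega B(\sigma)+\chi_c\langle\pt\sigma,c\,\theta(\sigma)\rangle+\int_\Omega A\big(D_\sigma m_\sigma|\nabla\sigma|^2-\C_\sigma(\sigma)\,v\cdot\nabla\sigma\big)=R .
\end{equation}

Add \eqref{eq:IV} and \eqref{eq:V}, and let $\mathcal Q$ be the integrand of the terms that are quadratic in $(\nabla w_P,\nabla w_H,v,\nabla\sigma)$. Where $\sigma\in I$, we have $A\ge A_1$ and $A\,\C_\sigma(\sigma)=A_1\C_\sigma(\sigma)+\chi_cc$. The terms $\chi_cc\,v\cdot\nabla\sigma$ therefore cancel, and
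\[
\mathcal Q\ge\sum_\alpha m_\alpha|\nabla w_\alpha-\chi_c\nabla\sigma|^2+\frac{|v|^2}K-A_1(\sup\C_\sigma)|v||\nabla\sigma|+A_1D_\sigma m_0|\nabla\sigma|^2 .
\]
Where $\sigma\notin I$, we have $A=A_0$ and $\C_\sigma(\sigma)\le\ell_1$. Thus
\[
\mathcal Q\ge\sum_\alpha\big(m_\alpha|\nabla w_\alpha|^2-\chi_c\sqrt{m_\infty m_\alpha}\,|\nabla w_\alpha||\nabla\sigma|\big)+\frac{|v|^2}K-A_0\ell_1|v||\nabla\sigma|+A_0D_\sigma m_0|\nabla\sigma|^2 .
\]
By \eqref{eq:A}, there is $c_0>0$ such that, in both cases,
\begin{equation}\label{eq:Q}
\mathcal Q\ge c_0\Big(\sum_\alpha m_\alpha|\nabla w_\alpha|^2+|v|^2+|\nabla\sigma|^2\Big).
\end{equation}

If the tissue is sealed, we take $I=\emptyset$ and $A_0$ as in Step 3. Now $V_0=V$, so \eqref{eq:U} and \eqref{eq:wall} give
\[
(\C_\sigma(\sigma)v,\nabla\sigma)=-\Big(J,\int_0^\sigma\C_\sigma\Big)_\Gamma=R .
\]
We omit this term from $\mathcal Q$, and \eqref{eq:Q} holds again.

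In either case we add \eqref{eq:II} and a small multiple $\eta_0$ of \eqref{eq:III}. Using \eqref{eq:S} and absorbing the remainders, we find $c_1>0$ with
\begin{equation}\label{eq:main}
\ddt\mathcal L+c_1\D\le C(\E+h)+\chi_c\sum_\alpha\Big(\langle\pt\phi_\alpha,f(\sigma)\rangle-\langle\pt\sigma,\C(\phi_\alpha)\theta(\sigma)\rangle\Big).
\end{equation}
Here $\mathcal L=1+\mathcal F_1+\mathcal F_2+\int_\Omega B(\sigma)+\frac{\eta_0}2|\widetilde\phi_v|_Y^2$ is comparable to $\E_\kappa$.

\subsubsection*{Step 5 (Iteration in time)}
Let $[t_0,t_0+\tau]\subset[0,T]$ with $\tau\le1$. Let $\mathcal N=\sup\E_\kappa+\int\D$ and $\mathcal H=\int h$, both taken over this interval. Integrate \eqref{eq:main} from $t_0$ to any $t\le t_0+\tau$, and apply Lemma~\ref{lem:time} with $u=\phi_\alpha$ and $z=\sigma$. By \eqref{eq:dt} we have $\Xi\le C(\mathcal N+\mathcal H)$, and therefore
\[
\mathcal N\le C\big(\E_\kappa(t_0)+\mathcal H\big)+C\tau^{1/4}\mathcal N+C(\mathcal N+\mathcal H)^{1/2}.
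\]
Recall that $\mathcal N<\infty$ and $\E_\kappa\ge1$. For a small $\tau$ that does not depend on the data, we get $\mathcal N\le C(\E_\kappa(t_0)+\mathcal H)$. Finitely many such intervals cover $[0,T]$, and so
\begin{equation}\label{eq:uniform}
\sup_{[0,T]}\E_\kappa+\int_0^T\D\le C\Big(\E(0)+\int_0^Th\Big).
\end{equation}
For Section~\ref{sec:proof2} we note that \emph{the constants in \eqref{eq:dt} and \eqref{eq:uniform} depend on the potential and on $\inf m_\alpha$ only through the constants in \eqref{eq:S}.}

\subsection{Limit process}\label{sec:limit}

\subsubsection*{Weak and strong convergence}
The following argument is used three times. Consider a sequence for which $\sup\E+\int_0^T\D$ is bounded and \eqref{eq:dt} holds. Along a subsequence, the functions converge weakly or weakly-$*$ in the spaces \eqref{eq:reg}, and the $q_\alpha$ converge weakly in $L^2(Q)^3$. The limit attains the initial data.

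By the Aubin--Lions--Simon lemma, $\phi_\gamma$ converges in $C([0,T];L^4(\Omega))$ for $\gamma\notin\RD$ and in $L^2(Q)$ for $\gamma\in\RD$. Likewise, $\phi_v$ converges in $L^2(0,T;Y)$. By \eqref{eq:trace}, the traces on $\Gamma$ and $\p\Omega$ converge in $L^2$, and so does $\overline\sigma$. We may assume that all these functions converge almost everywhere.

Each source is continuous with linear growth, so it converges in $L^2(Q)$. Every other nonlinear term in \eqref{eq:bal} is the product of a bounded factor that converges almost everywhere and a factor that converges weakly in $L^2$. Such products converge weakly in $L^2$. Hence the limit satisfies \eqref{eq:bal}.

\subsubsection*{The limit $k\to\infty$}
By Steps 2 and 3, $w_\alpha$ is bounded in $L^2(0,T;V)$, and then $U$ is bounded in $H^1(0,T;\U)$. The argument above applies to \eqref{eq:bal}, and in the same way to \eqref{eq:w} and \eqref{eq:inertia}. By density of the Galerkin spaces, the limit solves $(P_\kappa)$.

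\subsubsection*{The limit $\kappa\to0$}
We use \eqref{eq:uniform}. Again $w_\alpha$ is bounded in $L^2(0,T;V)$, and we obtain \eqref{eq:bal}. The functions $\p_\alpha\Psi_\kappa$ converge almost everywhere and are bounded in $L^\infty(0,T;L^{6/5}(\Omega))$. This gives \eqref{eq:w}.

Since $\kappa U\to0$ in $L^2(0,T;\U)$, the inertial term vanishes in the sense of distributions. Thus $U-\mathbf F(S_p)\perp\U$ for almost all $t$, and Lemma~\ref{lem:flow} provides the pressures and \eqref{eq:darcy}. Weak lower semicontinuity and Fatou's lemma turn \eqref{eq:uniform} into \eqref{eq:energy}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

\subsection{Nondegenerate approximation}
Any solution satisfies $|\phi_N|\le N_*:=|\phi_{N,0}|_{L^\infty(\Omega)}+T\sup|S_N|$. We add a constant to $\Psi$ and modify it outside a neighborhood of $[0,1]^2\times[-N_*,N_*]$. In this way we may assume that $\Psi\ge0$ and that $\Psi$ is bounded together with its first and second derivatives. We also replace the arguments $x_P,x_H$ of $S_\alpha$ by $\C(x_P),\C(x_H)$. Neither change affects Definition~\ref{def:2}.

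For $0<\delta\le\frac12$ put $d(r)=r-\C(r)$ and
\[
m_\alpha^\delta=m_\alpha\cdot\big(\omega(\phi_\alpha)^2+\delta^2\big)\le m_\infty,\qquad
\Psi^\delta=\Psi+\frac1{2\delta^{16}}\sum_\alpha d(\phi_\alpha)^2 .
\]
These data satisfy Assumptions~\ref{ass:1} and~\ref{ass:2} with $\vartheta=1$, and $\nabla\Psi^\delta$ is Lipschitz.

We check that \eqref{eq:S} holds uniformly in $\delta$ for the solutions of $(P_\kappa)$. The sign condition gives $S_\alpha\,d(\phi_\alpha)\le0$. Since $S_\alpha$ is Lipschitz, we may take $\varphi=S_\alpha$ in \eqref{eq:w}, and we obtain
\[
(S_\alpha,w_\alpha)\le(S_\alpha,\p_\alpha\Psi)+\eps_\alpha^2(\nabla S_\alpha,\nabla\phi_\alpha)\le C(\D+\E)^{1/2}\E^{1/2}.
\]
The term with $S_N$ is bounded. Also, $\E(0)$ does not depend on $\delta$, because $d(\phi_{\alpha,0})=0$. Section~\ref{sec:proof1} therefore provides weak solutions of the nondegenerate system, marked by the superscript $\delta$, that satisfy \eqref{eq:energy} and \eqref{eq:dt} uniformly in $\delta$.

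Let $\delta\to0$ along a subsequence as in Section~\ref{sec:limit}. The limit satisfies \eqref{eq:reg} and \eqref{eq:bal}. Moreover, $p_v^\delta\weak p_v$ in $L^2(0,T;X)$ and $v_v=-\wK\nl p_v$.

We write $u=\phi_\alpha^\delta$, $w^\delta=w_\alpha^\delta$, $\phi=\phi_\alpha$ and $\eps=\eps_\alpha$ whenever $\alpha$ is fixed. Then
\begin{gather}
w^\delta=\p_\alpha\Psi+\delta^{-16}d(u)-\eps^2\Delta u,\label{eq:wd}\\
\|u\|_{L^\infty V}+\|(\omega(u)+\delta)\nabla w^\delta\|_{L^2(Q)}\le C,\qquad\|d(u)\|_{L^\infty H}\le C\delta^8 .\label{eq:bounds}
\end{gather}
In particular, $0\le\phi\le1$. By \eqref{eq:wd}, $\Delta u\in V$ for almost all $t$.

\subsection{Weighted estimates}

\subsubsection*{Step 1 (Discarding a small set of times)}
Multiply \eqref{eq:wd} by $-\Delta u$. Since $d$ is nondecreasing, we get $\eps^2|\Delta u|_H^2\le C(1+|\nabla w^\delta|_H)$. Hence $\int_0^T|\Delta u|_H^4\le C\delta^{-2}$. Let $\one=\one_\delta(t)$ be the indicator function of
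\[
\mathcal T_\delta=\big\{t\in(0,T):|\Delta\phi_P^\delta(t)|_H\le\delta^{-1},\ |\Delta\phi_H^\delta(t)|_H\le\delta^{-1}\big\}.
\]
The complement of $\mathcal T_\delta$ has measure at most $C\delta^2$. So multiplication by $\one$ does not change weak limits in $L^2$.

Let $t\in\mathcal T_\delta$. The Gagliardo--Nirenberg inequality and \eqref{eq:H2} give, for small $\delta$,
\begin{equation}\label{eq:sup}
|d(u)|_{L^\infty(\Omega)}\le C|d(u)|_H^{1/4}|d(u)|_{W^{1,6}(\Omega)}^{3/4}\le C\delta^{2-3/4}\le\delta/2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:gradd}
|\nabla d(u)|_H^2=-(d(u),\Delta u)\le C\delta^7 .
\end{equation}

\subsubsection*{Step 2 (Second derivatives)}
By \eqref{eq:sup}, Lemma~\ref{lem:weight} applies for almost all $t\in\mathcal T_\delta$. Its weight satisfies $\omega(u)\le\varrho\le\omega(u)+2\delta$. From \eqref{eq:wd} and $d'\ge0$ we obtain
\[
-\eps^2\int_\Omega\varrho^{2/3}\nabla u\cdot\nabla\Delta u\le\int_\Omega\varrho^{2/3}\nabla u\cdot\nabla w^\delta+C\le C|\varrho\nabla w^\delta|_H\Big(\int_\Omega\varrho^{-4/3}|\nabla u|^4\Big)^{1/4}+C .
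\]
Young's inequality and \eqref{eq:bounds} yield
\[
\int_{\mathcal T_\delta}\int_\Omega\Big(\varrho^{2/3}|D^2u|^2+\varrho^{-4/3}|\nabla u|^4\Big)\le C .
\]
Writing $|\nabla u||D^2u|=(\varrho^{-1/3}|\nabla u|)(\varrho^{1/3}|D^2u|)$, we deduce that
\begin{equation}\label{eq:second}
\|\one\nabla u\|_{L^4(Q)}+\|\one\,\omega(u)^{1/3}D^2u\|_{L^2(Q)}+\big\|\one|\nabla u||D^2u|\big\|_{L^{4/3}(Q)}\le C .
\end{equation}
In particular, $\nabla\phi\in L^4(Q)^3$.

\subsection{Limit process}
We pass to further subsequences without comment.

\subsubsection*{Strong convergence of the gradients}
The field $|\nabla u|\nabla u$ has vanishing normal trace, and $u\to\phi$ in $L^4(Q)$. By \eqref{eq:second},
\[
\int_Q\one\,|\nabla u|\nabla u\cdot\nabla(u-\phi)=-\int_Q\one\div(|\nabla u|\nabla u)\,(u-\phi)\longrightarrow0 .
\]
By weak convergence, also $\int_Q\one|\nabla\phi|\nabla\phi\cdot\nabla(u-\phi)\to0$. We subtract and use the inequality $(|a|a-|b|b)\cdot(a-b)\ge\frac12|a-b|^3$. Together with \eqref{eq:gradd}, this gives
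\begin{equation}\label{eq:strong}
\one\nabla u\to\nabla\phi\ \text{ in }L^3(Q)^3,\qquad \one\nabla\C(u)\to\nabla\phi\ \text{ in }L^2(Q)^3 .
\end{equation}

\subsubsection*{Chemical potentials and fluxes}
Both $\omega(u)$ and $\nabla\C(u)$ vanish almost everywhere on $\{d(u)\ne0\}$. The penalty term therefore drops out of
\[
z^\delta:=\one\,\omega(u)w^\delta=\one\,\omega(u)(\p_\alpha\Psi-\eps^2\Delta u),\qquad
\zeta^\delta:=\one\,w^\delta\nabla\C(u)=\one(\p_\alpha\Psi-\eps^2\Delta u)\nabla\C(u).
\]
Put also $g^\delta=\one\,\omega(u)\nabla w^\delta$. By \eqref{eq:bounds} and \eqref{eq:second}, we have $z^\delta\weak z$ and $g^\delta\weak g$ in $L^2$, and $\zeta^\delta\weak\zeta$ in $L^{4/3}$. Since
\begin{equation}\label{eq:gradz}
\nabla z^\delta=g^\delta+(1-2\C(u))\zeta^\delta,
\end{equation}
we also have $z^\delta\weak z$ in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$.

By \eqref{eq:second}, $z^\delta$ is the product of $\omega(u)^{2/3}$ and a bounded sequence in $L^2(Q)$. Hence $z=0$ where $\omega(\phi)=0$. We define $w=z/\omega(\phi)$ on $\{0<\phi<1\}$ and $w=0$ elsewhere.

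Now test \eqref{eq:wd} with $\one\,\omega(u)\varphi$ for smooth $\varphi$, and note that $\nabla\omega(u)=(1-2\C(u))\nabla\C(u)$. By \eqref{eq:strong} we obtain the identity in Definition~\ref{def:2}(a). It extends to all $\varphi\in V$, because $|\nabla\phi|^2\in L^2(Q)$.

We claim that $\zeta=w\nabla\phi$. The identity $\omega(u)\zeta^\delta=z^\delta\nabla\C(u)$ and \eqref{eq:strong} give $\omega(\phi)\zeta=z\nabla\phi$. This proves the claim on $\{0<\phi<1\}$. For the pure phases, let $\mathbb T(\xi)=\xi\otimes\xi-\frac12|\xi|^2\mathrm{Id}$, so that
\[
\Delta u\,\nabla\C(u)=\div\mathbb T(\nabla u)-\Delta u\,\nabla d(u).
\]
On $\mathcal T_\delta$, the last term has $L^1(\Omega)$-norm at most $C\delta^{5/2}$, by \eqref{eq:gradd}. By \eqref{eq:second} and \eqref{eq:strong}, $\one\mathbb T(\nabla u)\weak\mathbb T(\nabla\phi)$ in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$. Thus
\[
\zeta=\p_\alpha\Psi\,\nabla\phi-\eps^2\div\mathbb T(\nabla\phi).
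\]
The gradient of a Sobolev function vanishes almost everywhere on each level set. Applied to $\phi$, this shows that $\mathbb T(\nabla\phi)=0$ on $\{\phi\in\{0,1\}\}$. Applied to $\mathbb T(\nabla\phi)$, it shows that $\zeta=0$ there. The claim follows.

Now \eqref{eq:gradz} identifies $g$ with the function $g_\alpha$ of Definition~\ref{def:2}(b). In the flux $q_\alpha^\delta=m_\alpha(\omega(u)^2+\delta^2)\nabla\mu_\alpha^\delta$, the part containing $\delta^2$ is $O(\delta)$ in $L^2(Q)$, by \eqref{eq:bounds}. The other part, multiplied by $\one$, converges weakly to the expression in (b). This proves (a) and (b). The energy inequality follows by lower semicontinuity.

\subsubsection*{Pressure}
Let $\pi^\delta=p^\delta+\sum_\alpha\C(\phi_\alpha^\delta)w_\alpha^\delta$. By \eqref{eq:darcy},
\[
\one\nabla\pi^\delta=-K^{-1}\one v^\delta+\sum_\alpha\zeta_\alpha^\delta .
\]
Write $\one\pi^\delta=\pi_0^\delta+a^\delta(t)$, where $\pi_0^\delta$ has zero mean. Then $\pi_0^\delta\weak\pi_0$ in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$. Property (c) holds for $\pi=\pi_0+a(t)$ with any measurable function $a$. We have no bound for $a^\delta$, and we determine $a$ as follows.

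Let $\Upsilon=\Gamma\cup\p\Omega_D$. The trace $p_*^\delta$ of $p^\delta$ on $\Upsilon$ equals $\Pi p_v^\delta-J^\delta/L_p$ on $\Gamma$ and $p_\infty$ on $\p\Omega_D$. It converges weakly in $L^2$ to the function $p_*$ given by the same formulas. Put
\[
\rho^\delta=(1-\C(\phi_P^\delta))(1-\C(\phi_H^\delta)),\qquad\rho=(1-\phi_P)(1-\phi_H).
\]
On $(0,T)\times\Upsilon$, the definition of $\pi^\delta$ gives
\[
\rho^\delta a^\delta=\rho^\delta(\one p_*^\delta-\pi_0^\delta)+(1-\C(\phi_H^\delta))z_P^\delta+(1-\C(\phi_P^\delta))z_H^\delta .
\]
The traces of $\C(\phi_\alpha^\delta)$ are bounded and converge almost everywhere. So the right-hand side converges weakly in $L^{4/3}((0,T)\times\Upsilon)$ to
\[
r=\rho\,(p_*-\pi_0)+(1-\phi_H)z_P+(1-\phi_P)z_H .
\]
Since $a^\delta$ depends only on time, we have $(\int_\Upsilon\rho^\delta)\,\rho^\delta a^\delta=\rho^\delta\int_\Upsilon\rho^\delta a^\delta$. In the limit, $(\int_\Upsilon\rho)\,r=\rho\int_\Upsilon r$.

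Define $a=\int_\Upsilon r/\int_\Upsilon\rho$ at the times where $\int_\Upsilon\rho>0$, and $a=0$ otherwise. Then $r=\rho a$ almost everywhere on $\{\rho>0\}$. Dividing by $\rho$ gives $p_*=\pi-\sum_\alpha z_\alpha/(1-\phi_\alpha)$ there, which is (d).

\subsubsection*{The saturated wall}
Fix $\alpha$ and put $y=1-\phi_\alpha$. By \eqref{eq:bal} and \eqref{eq:U}, for all $\varphi\in V_0$,
\[
\langle\pt y,\varphi\rangle=(J,\varphi)_\Gamma+(yv+q_\alpha,\nabla\varphi)-(S_\alpha,\varphi).
\]
By (b), we have $|yv+q_\alpha|\le y\,G$ for some $G\in L^2(Q)$. Take $\varphi=\psi\,(1-y/\eta)_+$ with $\psi\in C_c^\infty(Q)$, and integrate in time.

By the chain rule, the left-hand side equals $-\int_Q\pt\psi\int_0^y(1-s/\eta)_+\,ds$, which is $O(\eta)$. The flux term is bounded by
\[
\eta\int_QG|\nabla\psi|+\sup|\psi|\int_{\{0<y<\eta\}}G|\nabla y|,
\]
and this tends to zero with $\eta$. Letting $\eta\to0$, we find
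\[
\int_0^T\!\!\int_\Gamma J\,1_{\{y=0\}}\psi=\int_QS_\alpha1_{\{y=0\}}\psi\qquad\text{for all }\psi\in C_c^\infty(Q).
\]
The measure on the left is singular with respect to Lebesgue measure, and the one on the right is absolutely continuous. Hence both vanish. This proves (e) and completes the proof. \qed

\section{Summary and outlook}\label{sec:summary}

The 3D-1D model of \cite{FJKOW} has global weak solutions for all wall permeabilities. This remains true with the degenerate mobilities and quartic potentials of the model, and with initial data that contain pure phases. If the tissue is sealed, or if the nutrient truncation vanishes at infinity, no parameter has to be small.

We have not removed (A6) in one situation: fluid may cross the outer boundary and the truncation does not vanish at infinity, as for $\C_\sigma=\C$. The set $I$ in Step 4 of Section~\ref{sec:energy} would then have to be unbounded, and Lemma~\ref{lem:time} would no longer apply. We do not know whether large values of $K\chi_c^2$ are admissible in this case.

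Like \cite{FJKOW}, we truncate the nutrient convection, use continuous sources and exchange laws that are linear in $J$, and exclude the Flory--Huggins potential. Theorem~\ref{thm:2} bounds $\phi_P$ and $\phi_H$ separately and does not assert that $\phi_T\le1$. Uniqueness remains open, as does the question whether the vessel wall can become saturated in finite time.

\begin{thebibliography}{99}

\bibitem{CFGP} {\sc C.~Cavaterra, M.~Fornoni, M.~Grasselli, and B.~Perthame}, {\em On a relaxed Cahn--Hilliard tumour growth model with single-well potential and degenerate mobility}, SIAM J. Math. Anal., 58 (2026), pp.~5987--6027.

\bibitem{CGR} {\sc M.~Conti, A.~Giorgini, and G.~Ricchi}, {\em Global weak solutions to the Cahn--Hilliard equation with degenerate mobility and singular diffusion}, arXiv:2608.06371 (2026).

\bibitem{DD} {\sc S.~Dai and Q.~Du}, {\em Weak solutions for the Cahn--Hilliard equation with degenerate mobility}, Arch. Ration. Mech. Anal., 219 (2016), pp.~1161--1184.

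\bibitem{DGG} {\sc R.~Dal Passo, H.~Garcke, and G.~Gr\"un}, {\em On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions}, SIAM J. Math. Anal., 29 (1998), pp.~321--342.

\bibitem{EGN} {\sc M.~Ebenbeck, H.~Garcke, and R.~N\"urnberg}, {\em Cahn--Hilliard--Brinkman systems for tumour growth}, Discrete Contin. Dyn. Syst. Ser. S, 14 (2021), pp.~3989--4033.

\bibitem{EG} {\sc C.~M. Elliott and H.~Garcke}, {\em On the Cahn--Hilliard equation with degenerate mobility}, SIAM J. Math. Anal., 27 (1996), pp.~404--423.

\bibitem{FLRS} {\sc S.~Frigeri, K.~F. Lam, E.~Rocca, and G.~Schimperna}, {\em On a multi-species Cahn--Hilliard--Darcy tumor growth model with singular potentials}, Commun. Math. Sci., 16 (2018), pp.~821--856.

\bibitem{Fritz} {\sc M.~Fritz}, {\em Tumor evolution models of phase-field type with nonlocal effects and angiogenesis}, Bull. Math. Biol., 85 (2023), 44.

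\bibitem{FJKOWW} {\sc M.~Fritz, P.~K. Jha, T.~K\"oppl, J.~T. Oden, A.~Wagner, and B.~Wohlmuth}, {\em Modeling and simulation of vascular tumors embedded in evolving capillary networks}, Comput. Methods Appl. Mech. Engrg., 384 (2021), 113975.

\bibitem{FJKOW} {\sc M.~Fritz, P.~K. Jha, T.~K\"oppl, J.~T. Oden, and B.~Wohlmuth}, {\em Analysis of a new multispecies tumor growth model coupling 3D phase-fields with a 1D vascular network}, Nonlinear Anal. Real World Appl., 61 (2021), 103331; arXiv:2006.10477.

\bibitem{GL} {\sc H.~Garcke and K.~F. Lam}, {\em Global weak solutions and asymptotic limits of a Cahn--Hilliard--Darcy system modelling tumour growth}, AIMS Math., 1 (2016), pp.~318--360.

\bibitem{GLNS} {\sc H.~Garcke, K.~F. Lam, R.~N\"urnberg, and A.~Signori}, {\em One-phase models for chemically active droplets}, arXiv:2611.35614 (2026).

\bibitem{Grisvard} {\sc P.~Grisvard}, {\em Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

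\bibitem{Gruen} {\sc G.~Gr\"un}, {\em On Bernis' interpolation inequalities in multiple space dimensions}, Z. Anal. Anwend., 20 (2001), pp.~987--998.

\bibitem{Kaplan} {\sc S.~Kaplan}, {\em Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa, 20 (1966), pp.~395--419.

\bibitem{KS} {\sc P.~Knopf and A.~Signori}, {\em Existence of weak solutions to multiphase Cahn--Hilliard--Darcy and Cahn--Hilliard--Brinkman models for stratified tumor growth with chemotaxis and general source terms}, Comm. Partial Differential Equations, 47 (2022), pp.~233--278.

\bibitem{KVWZ} {\sc T.~K\"oppl, E.~Vidotto, B.~Wohlmuth, and P.~Zunino}, {\em Mathematical modeling, analysis and numerical approximation of second-order elliptic problems with inclusions}, Math. Models Methods Appl. Sci., 28 (2018), pp.~953--978.

\bibitem{LZ} {\sc F.~Laurino and P.~Zunino}, {\em Derivation and analysis of coupled PDEs on manifolds with high dimensionality gap arising from topological model reduction}, ESAIM Math. Model. Numer. Anal., 53 (2019), pp.~2047--2080.

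\bibitem{Simon} {\sc J.~Simon}, {\em Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl., 146 (1986), pp.~65--96.

\end{thebibliography}

\end{document}
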